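\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\maj}{\operatorname{maj}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the $q$-analog of tableau containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim found a $q$-analog of the McKay--Morse--Wilf theorem on the probability
that a large standard Young tableau contains a fixed one. We prove his theorem
from the definitions, in its exact form and for all $q>0$. Apart from
standardization, the only bijection needed is the reflection of an integer in
an interval. We also treat involutions and pairs of tableaux, and we correct
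the limit for pairs when the two parameters lie on opposite sides of $1$.
\end{abstract}

\maketitle

\section{Introduction}

In 2008, Kim \cite{Kim} extended a limit theorem of McKay, Morse and Wilf
\cite{MMW} to standard Young tableaux weighted by the major index. The purpose
of this paper is to give a short and self-contained proof of his extension. We
begin with the notation needed to state it.

Partitions are padded with zeros and drawn with the longest row on top. The
conjugate of $\lambda$ is $\lambda'$. We write $\lambda/\mu\vdash n$ if the skew
shape $\lambda/\mu$ has $n$ cells, and we abbreviate \emph{standard Young
tableau} to \emph{SYT}. Let $f^{\lambda}$ count the SYTs of shape $\lambda$, let
$\T_n$ be the set of SYTs with $n$ cells, and let $t_n=|\T_n|$.

A SYT $T$ \emph{contains} $A\in\T_m$ if its entries $1,\ldots,m$ form $A$. The
set of such $T$ with $n$ cells is $\T_n(A)$. Erasing the entries $1,\ldots,m$ of
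$T$ and subtracting $m$ from the others leaves a skew SYT, called $T_{>m}$.
McKay, Morse and Wilf showed that if $A$ has shape $\alpha\vdash m$, then
\begin{equation}\label{eq:mmw}
\lim_{n\to\infty}\frac{|\T_n(A)|}{|\T_n|}=\frac{f^\alpha}{m!}.
\end{equation}
Stanley \cite{St03} and Jaggard \cite{Jag} later derived \eqref{eq:mmw} from
exact formulas for $|\T_n(A)|$.

An entry $i$ of a skew SYT $T$ is a \emph{descent} if $i+1$ lies in a lower row,
and $\maj(T)$ is the sum of the descents. For example, the SYT $T$ with rows
$125$, $34$, $6$ has $\maj(T)=2+5$ and $\maj(T_{>2})=3$. For
$\lambda/\mu\vdash n$ we put
\[
[n]_q!=\prod_{i=1}^n(1+q+\cdots+q^{i-1}),\qquad
F^{\lambda/\mu}(q)=\frac{1}{[n]_q!}\sum_{T}q^{\maj(T)},
\]
where $T$ runs over the skew SYTs of shape $\lambda/\mu$. If
$\mu\not\subset\lambda$, then $F^{\lambda/\mu}(q)=0$. For $q>0$ let
$\bar q=\min(q,q^{-1})$. We use the convention $0^0=1$.

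Kim's main theorem is the following.

\begin{thm}\label{thm:main}
Let $A$ be a SYT of shape $\alpha\vdash m$ and let $q>0$. Then
\[
\lim_{n\to\infty}
\frac{\displaystyle\sum_{T\in\T_n(A)}q^{\maj(T_{>m})}}
     {\displaystyle\sum_{T\in\T_n}q^{\maj(T_{>m})}}
=\frac{\displaystyle\sum_{j=0}^m(1-\bar q)^j\sum_{\mu\vdash j}F^{\alpha/\mu}(q)}
      {\displaystyle\sum_{j=0}^m\binom mj t_j(1-\bar q)^j}.
\]
\end{thm}

Multiplying the numerator and the denominator on the right by $[m]_q!$ gives
\cite[Theorem~3.5]{Kim}, which is the exact form of \cite[Theorem~1.3]{Kim}.
(We follow the numbering of the arXiv version.) The case $q=1$ is
\eqref{eq:mmw}.

Kim passes to involutions by the Robinson--Schensted correspondence, counts them
using Jaggard's $j$-sets and the shuffle theorem of Garsia and Gessel \cite{GG},
and returns to tableaux by a second bijection based on reverse insertion. He
then takes the limit of the resulting finite formulas by a ratio lemma, which
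rests on Littlewood's identity and the asymptotic formula for $t_n$. We know of
no other proof for $q\ne1$.

The proof below quotes none of these results. A reflection turns tableaux
growing out of $\alpha$ into tableaux lying inside $\alpha$, at the cost of a
product that does not depend on $\alpha$. For $q<1$, we drop one factor
$1/(1-z)$ of this product and set $z=1$. The rest of the product cancels, and
what remains is the right hand side of Theorem~\ref{thm:main}. Thus for $q\ne1$
neither a finite formula nor a ratio lemma is needed.

The ingredients are not new, and our contribution is to show that they suffice.
The product formula is the skew Littlewood identity
\cite[I.5, Example~27(a)]{Mac}, \cite{SS}. We prove it in full with the up and
down operators of Fomin \cite{Fom} and Gessel \cite{Ges}; see \cite{BCC,SA} for
their use in identities of this type. Stanley \cite{St03} applied the identity
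at $q=1$, and in that case we follow him, with an elementary bound in place of
the asymptotics of $t_n$. Kim remarks that the identity also yields his finite
formula for the numerator. The use of partial sums and of transposition appears,
for $\alpha=\emptyset$, in \cite[Section~5]{Kim}.

Kim's results on involutions can be obtained in a similar way. Let $\Sym_n$ be
the symmetric group and $\Inv_n$ its set of involutions. The descents of a word
$v$ are the $i$ with $v_i>v_{i+1}$, their sum is $\maj(v)$, and $v^{>j}$ is $v$
without its first $j$ letters. For $\sigma\in\Sym_m$, let $\Inv_n(\sigma)$
consist of those $\pi\in\Inv_n$ in which the letters $1,\ldots,m$ form the
subword $\sigma$. Let $J(\sigma)$ be the set of $j\in\{0,\ldots,m\}$ for which
$\sigma_1\cdots\sigma_j$ is order-isomorphic to an involution. Put
$u_k=\sum_{\lambda\vdash k}F^\lambda(q)$, and $u_k=0$ for $k<0$. The next
statement combines \cite[Theorems~1.1, 1.2 and~2.5]{Kim}.

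\begin{thm}\label{thm:perm}
Let $\sigma\in\Sym_m$ and $q>0$. Then
\begin{equation}\label{eq:perm}
\frac1{[n]_q!}\sum_{\pi\in\Inv_{n+m}(\sigma)}q^{\maj(\pi^{>m})}
=\sum_{j\in J(\sigma)}\frac{q^{\maj(\sigma^{>j})}}{[m-j]_q!}\,u_{n-m+j},
\end{equation}
and
\[
\lim_{n\to\infty}
\frac{\displaystyle\sum_{\pi\in\Inv_n(\sigma)}q^{\maj(\pi^{>m})}}
     {\displaystyle\sum_{\pi\in\Inv_n}q^{\maj(\pi^{>m})}}
=\frac{\displaystyle\sum_{j\in J(\sigma)}(1-\bar q)^j
       \frac{q^{\maj(\sigma^{>j})}}{[m-j]_q!}}
      {\displaystyle\sum_{j=0}^m\binom mj t_j(1-\bar q)^j}.
\]
\end{thm}

Finally, let $\T_n(A,B)$ be the set of pairs $(P,Q)\in\T_n(A)\times\T_n(B)$ in
which $P$ and $Q$ have equal shapes.

\begin{thm}\label{thm:pair}
Let $A$ and $B$ be SYTs of shapes $\alpha\vdash a$ and $\beta\vdash b$, and let
$p,q>0$. Put $r=(1-\bar p)(1-\bar q)$ if $(1-p)(1-q)>0$, and $r=0$ otherwise.
Then
\[
\lim_{n\to\infty}
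\frac{\displaystyle\sum_{(P,Q)\in\T_n(A,B)}p^{\maj(P_{>a})}q^{\maj(Q_{>b})}}
     {\displaystyle\sum_{(P,Q)\in\T_n(\emptyset,\emptyset)}
      p^{\maj(P_{>a})}q^{\maj(Q_{>b})}}
=\frac{\displaystyle\sum_{j\ge0}r^j\sum_{\mu\vdash j}
       F^{\beta/\mu}(p)F^{\alpha/\mu}(q)}
      {\displaystyle\sum_{j\ge0}j!\binom aj\binom bj r^j}.
\]
\end{thm}

This agrees with \cite[Theorem~3.6]{Kim} when $(1-p)(1-q)\ge0$, and corrects it
when $(1-p)(1-q)<0$.

The paper is arranged as follows. Sections~\ref{sec:tab} and~\ref{sec:lem}
contain the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:perm}
and~\ref{thm:pair} are proved in Sections~\ref{sec:perm} and~\ref{sec:pair}.
Section~\ref{sec:further} concerns complex $q$ and what remains open.

\section{Tableau containment}\label{sec:tab}

A \emph{reverse tableau} is a filling of a skew shape with nonnegative integers
that decrease weakly along rows and strictly down columns. For
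$\x=(x_0,x_1,\ldots)$, let $s_{\lambda/\mu}(\x)$ be the generating function for
reverse tableaux of shape $\lambda/\mu$, where each entry $i$ has weight $x_i$.
This is the skew Schur function, but we use only its definition. Let
\[
\Phi(\x)=\prod_{i}\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}.
\]
The following lemma is proved in Section~\ref{sec:lem}.

\begin{lem}\label{lem:main}
For every partition $\alpha$ and every $m\ge0$,
\begin{align}
\sum_\lambda s_{\lambda/\alpha}(\x)&=\Phi(\x)\sum_\mu s_{\alpha/\mu}(\x),
\label{eq:num}\\
\sum_{\beta\vdash m}f^\beta\sum_\lambda s_{\lambda/\beta}(\x)
&=\Phi(\x)\sum_{j=0}^m\binom mj t_j\,(x_0+x_1+\cdots)^{m-j}.
\label{eq:den}
\end{align}
\end{lem}

The major index enters through a standard fact \cite[Proposition~7.19.11]{EC2},
whose proof we recall.

\begin{lem}\label{lem:spec}
If $\lambda/\mu\vdash n$ and $0<q<1$, then
$s_{\lambda/\mu}(1,q,q^2,\ldots)=F^{\lambda/\mu}(q)/(1-q)^n$.
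\end{lem}

\begin{proof}
A \emph{labeling} of a skew SYT $T$ of size $n$ is a sequence of integers
$w_1\ge\cdots\ge w_n\ge0$ with $w_i>w_{i+1}$ at every descent $i$. When $i$ is
not a descent, $i+1$ lies strictly to the right of $i$. Hence replacing each
entry $i$ by $w_i$ gives a reverse tableau. Every reverse tableau arises exactly
once: to recover $T$, number the cells from the largest entry to the smallest,
taking equal entries from left to right.

With $w_{n+1}=0$ we have $\sum_i w_i=\sum_i i(w_i-w_{i+1})$. The differences are
arbitrary nonnegative integers, required only to be positive at the descents.
Therefore
\begin{equation}\label{eq:label}
\sum_w q^{w_1+\cdots+w_n}=\frac{q^{\maj(T)}}{(1-q)(1-q^2)\cdots(1-q^n)}
=\frac{q^{\maj(T)}}{(1-q)^n[n]_q!}.
\end{equation}
Summing over $T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
N_n(\alpha)=\sum_{\lambda/\alpha\vdash n}F^{\lambda/\alpha}(q),\qquad
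N_n=\sum_{\beta\vdash m}f^\beta N_n(\beta).
\]
For tableaux with $n+m$ cells, the quotient on the left of the theorem is
$N_n(\alpha)/N_n$.

First let $q<1$, and put $x_i=q^iz$. Then $\Phi(\x)=K(z)/(1-z)$, where
\[
K(z)=\prod_{i\ge1}\frac1{1-q^iz}\prod_{0\le i<j}\frac1{1-q^{i+j}z^2}.
\]
The coefficients of $K$ are nonnegative, and $0<K(1)<\infty$ because
$\sum_i q^i$ and $\sum_{i,j}q^{i+j}$ converge. By \eqref{eq:num} and
Lemma~\ref{lem:spec},
\[
\sum_{n\ge0}\frac{N_n(\alpha)}{(1-q)^n}z^n
=\frac{K(z)}{1-z}\sum_{j=0}^m\Bigl(\frac z{1-q}\Bigr)^{m-j}
\sum_{\mu\vdash j}F^{\alpha/\mu}(q).
\]
Dividing a power series by $1-z$ replaces its coefficients by their partial
sums. Hence
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{N_n(\alpha)}{(1-q)^n}
=\frac{K(1)}{(1-q)^m}\sum_{j=0}^m(1-q)^j\sum_{\mu\vdash j}F^{\alpha/\mu}(q).
\end{equation}
Since $x_0+x_1+\cdots=z/(1-q)$, the same substitution in \eqref{eq:den} gives
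\[
\lim_{n\to\infty}\frac{N_n}{(1-q)^n}
=\frac{K(1)}{(1-q)^m}\sum_{j=0}^m\binom mj t_j(1-q)^j.
\]
The quotient of these two limits is the one claimed.

Next let $q>1$. Transposing a skew SYT of size $n$ replaces its descent set by
the complement in $\{1,\ldots,n-1\}$. Since
$[n]_{1/q}!=q^{-\binom n2}[n]_q!$, we get
\begin{equation}\label{eq:transpose}
F^{\lambda/\mu}(q)=F^{\lambda'/\mu'}(1/q).
\end{equation}
So both sides of the theorem are unchanged when $(\alpha,q)$ is replaced by
$(\alpha',1/q)$, and we are in the first case.

Finally let $q=1$, so that $u_k=t_k/k!$. By \eqref{eq:num} with
$\alpha=\emptyset$, a squarefree monomial of degree $k$ has coefficient $t_k$ in
$\Phi$. Taking the coefficient of $x_1\cdots x_n$ in \eqref{eq:num} and
\eqref{eq:den} and dividing by $n!$ gives
\[
N_n(\alpha)=\sum_{j=0}^m u_{n-m+j}\sum_{\mu\vdash j}F^{\alpha/\mu}(1),\qquad
N_n=\sum_{j=0}^m u_{n-m+j}\binom mj t_j.
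\]
A partition of $k$ has at most $\sqrt{2k}$ distinct part sizes, so a cell can be
added to it in at most $1+\sqrt{2k}$ ways. Thus
\begin{equation}\label{eq:corner}
\frac{u_{k+1}}{u_k}\le\frac{1+\sqrt{2k}}{k+1}\longrightarrow0.
\end{equation}
The terms with $j=0$ therefore dominate, and $N_n(\alpha)/N_n\to f^\alpha/m!$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lem}

Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$,
that is, if $\lambda/\mu$ is a skew shape with at most one cell in each column.
For a function $g$ from partitions to formal power series, define
\[
(U_xg)(\alpha)=\sum_{\lambda\succ\alpha}x^{|\lambda/\alpha|}g(\lambda),\qquad
(D_xg)(\alpha)=\sum_{\mu\prec\alpha}x^{|\alpha/\mu|}g(\mu).
\]
Let $\one$ be the constant function $1$.

\begin{lem}\label{lem:reflect}
We have
\[
U_xD_y=\frac1{1-xy}D_yU_x,\qquad U_x\one=\frac1{1-x}D_x\one.
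\]
\end{lem}

\begin{proof}
Fix partitions $\alpha$ and $\beta$, and let
$I_i=[\max(\alpha_{i+1},\beta_{i+1}),\,\min(\alpha_i,\beta_i)]$. Then
$\mu\prec\alpha,\beta$ if and only if $\mu_i\in I_i$ for all $i\ge1$. Likewise
$\lambda\succ\alpha,\beta$ if and only if $\lambda_{i+1}\in I_i$ for all $i\ge1$
and $k=\lambda_1-\max(\alpha_1,\beta_1)$ is nonnegative. Reflect $\lambda_{i+1}$
in the midpoint of $I_i$:
\[
\mu_i=\max(\alpha_{i+1},\beta_{i+1})+\min(\alpha_i,\beta_i)-\lambda_{i+1}.
\]
This is a bijection from the partitions $\lambda\succ\alpha,\beta$ to the pairs
$(\mu,k)$ with $\mu\prec\alpha,\beta$ and $k\ge0$. Summing over $i$ gives
$|\lambda|+|\mu|=|\alpha|+|\beta|+k$. Hence
\[
\sum_{\lambda\succ\alpha,\beta}x^{|\lambda/\alpha|}y^{|\lambda/\beta|}
=\frac1{1-xy}\sum_{\mu\prec\alpha,\beta}x^{|\beta/\mu|}y^{|\alpha/\mu|}.
\]
Multiplying by $g(\beta)$ and summing over $\beta$ gives the first identity.
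Taking $\beta=\alpha$ and $y=1$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
It is enough to treat finitely many variables $\x=(x_0,\ldots,x_M)$. A reverse
tableau of shape $\lambda/\mu$ is then a chain
$\lambda=\lambda^0\succ\lambda^1\succ\cdots\succ\lambda^{M+1}=\mu$, with the
entries $i$ occupying $\lambda^i/\lambda^{i+1}$. So \eqref{eq:num} is the value
at $\alpha$ of the identity
\begin{equation}\label{eq:operator}
U_{x_M}\cdots U_{x_0}\one=\Phi(x_0,\ldots,x_M)\,D_{x_0}\cdots D_{x_M}\one.
\end{equation}
This follows by induction from Lemma~\ref{lem:reflect}. Indeed, apply $U_{x_M}$
to the identity for $x_0,\ldots,x_{M-1}$. Moving $U_{x_M}$ past each $D_{x_i}$
produces the factor $(1-x_ix_M)^{-1}$, and at the right end $U_{x_M}\one$
becomes $(1-x_M)^{-1}D_{x_M}\one$.

Now append variables $\y=(y_1,\ldots,y_m)$ to $\x$ and evaluate
\eqref{eq:operator} at $\emptyset$:
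\[
(U_{y_m}\cdots U_{y_1}U_{x_M}\cdots U_{x_0}\one)(\emptyset)
=\Phi(\x)\,\Phi(\y)\prod_{i,k}\frac1{1-x_iy_k}.
\]
The coefficient of $y_1\cdots y_m$ on the left is the left hand side of
\eqref{eq:den}. On the right, we choose $j$ of the variables $y_k$ to come from
$\Phi(\y)=\sum_\lambda s_\lambda(\y)$, where their product has coefficient
$t_j$. Each of the other $m-j$ contributes $x_0+\cdots+x_M$. This proves
\eqref{eq:den}.
\end{proof}

\section{Permutation containment}\label{sec:perm}

For involutions the factor $\Phi$ is visible without any reflection. It is the
generating function for symmetric matrices of nonnegative integers with finitely
many nonzero entries, where a sum of $c$ in row $i$ has weight $x_i^c$. In
particular $t_j=|\Inv_j|$. Labelings of a word are defined as in
Lemma~\ref{lem:spec}, and they satisfy \eqref{eq:label}.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Take $\pi\in\Inv_{n+m}$ and a labeling $w$ of $\pi^{>m}$, with weight
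$x_{w_1}\cdots x_{w_n}$. In the permutation matrix of $\pi$, give the label
$w_i$ to row and column $m+i$. Add together the rows with equal labels, and do
the same for the columns. The result is a symmetric matrix
\[
X=\begin{pmatrix}G&H^{t}\\ H&E\end{pmatrix},
\]
where $G$ is $m\times m$, each of the first $m$ columns has sum $1$, and the
other rows and columns are indexed by the labels in decreasing order.

Every such $X$ arises exactly once, by the usual standardization
\cite[Section~7.11]{EC2}. Indeed, its row sums determine $w$. There is then
exactly one permutation $\pi$ with block sums $X$ such that $\pi$ and $\pi^{-1}$
increase on each set of equally labeled positions. Since $X$ is symmetric,
uniqueness gives $\pi=\pi^{-1}$.

Reading the column indices of the $1$'s in the first $m$ columns of $X$, row by
row and from left to right, gives the subword of $\pi$ on $1,\ldots,m$. Suppose
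that this subword is $\sigma$ and that $G$ has $j$ entries equal to $1$. The
nonzero columns of $G$, and hence its nonzero rows, are
$\sigma_1,\ldots,\sigma_j$. So there is one choice for $G$ if $j\in J(\sigma)$,
and none otherwise. The block $H$ amounts to a labeling of $\sigma^{>j}$, and
$E$ is an arbitrary symmetric matrix.

Let $q<1$ and $x_i=(1-q)q^iz$. By \eqref{eq:num} and Lemma~\ref{lem:spec}, the
matrices $E$ have total weight $\Phi(\x)=\sum_ku_kz^k$. Applying
\eqref{eq:label} to $\pi^{>m}$ and $\sigma^{>j}$ and comparing coefficients of
$z^n$ gives \eqref{eq:perm}. If $\sigma$ is not prescribed, there are
$\binom mjt_j$ choices for $G$, and each of the $m-j$ nonzero columns of $H$
contributes $\sum_ix_i=z$. Thus
\[
\frac1{[n]_q!}\sum_{\pi\in\Inv_{n+m}}q^{\maj(\pi^{>m})}
=\sum_{j=0}^m\binom mjt_j\,u_{n-m+j}.
\]
Both formulas are identities of rational functions, so they hold for all $q>0$.
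The limit follows because $u_{k+1}/u_k\to1-\bar q$, by \eqref{eq:limit} and
\eqref{eq:transpose} for the empty inner shape, and by \eqref{eq:corner}.
\end{proof}

\section{Containment for pairs of tableaux}\label{sec:pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\Omega=\prod_{i,j}(1-x_iy_j)^{-1}$ and
$S_{\alpha,\beta}=\sum_\lambda s_{\lambda/\alpha}(\x)s_{\lambda/\beta}(\y)$. In
finitely many variables, $S_{\alpha,\beta}$ is the value at $\alpha$ of
$U_{x_M}\cdots U_{x_0}D_{y_0}\cdots D_{y_M}\delta_\beta$, where $\delta_\beta$
is the indicator function of $\beta$. Moving every $U$ past every $D$ by
Lemma~\ref{lem:reflect} gives the skew Cauchy identity
\[
S_{\alpha,\beta}=\Omega\sum_\mu s_{\beta/\mu}(\x)s_{\alpha/\mu}(\y).
\]
In the case $S_{\emptyset,\emptyset}=\Omega$, append $a$ variables to $\x$ and
$b$ variables to $\y$, and take the coefficient of their product. We get
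\[
\sum_{\gamma\vdash a,\ \eta\vdash b}f^\gamma f^\eta S_{\gamma,\eta}
=\Omega\sum_{j\ge0}j!\binom aj\binom bj
\Bigl(\sum_ix_i\Bigr)^{b-j}\Bigl(\sum_iy_i\Bigr)^{a-j}.
\]

For $p,q<1$, put $x_i=(1-p)p^iz$ and $y_i=(1-q)q^i$. Then
$\Omega=\sum_kv_kz^k$, where
$v_k=\sum_{\lambda\vdash k}F^\lambda(p)F^\lambda(q)$. Compare coefficients of
$z^{n-a}$ in the two identities. For $n\ge a+b$, the quotient on the left of the
theorem equals
\[
\frac{\sum_{j}v_{n-a-b+j}\sum_{\mu\vdash j}F^{\beta/\mu}(p)F^{\alpha/\mu}(q)}
     {\sum_{j}v_{n-a-b+j}\,j!\binom aj\binom bj}.
\]
By rationality this holds for all $p,q>0$. It remains to show that
$v_{k+1}/v_k\to r$.

If $p,q<1$, then $\sum_kv_k(z/r)^k=\prod_{i,j\ge0}(1-p^iq^jz)^{-1}$. Removing
the factor $1/(1-z)$ and setting $z=1$ shows that $v_k/r^k$ has a finite
positive limit. The case $p,q>1$ follows by \eqref{eq:transpose}.

For the remaining cases, take the logarithm of $\Omega$:
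\[
\log\sum_{k\ge0}v_kz^k=\sum_{k\ge1}\frac{z^k}k\cdot
\frac{(1-p)^k}{1-p^k}\cdot\frac{(1-q)^k}{1-q^k}.
\]
Again by rationality, this formal identity holds whenever $p,q\ne1$. If $p<1<q$,
the last fraction is $(-1)^{k-1}(1-\bar q)^k/(1-\bar q^{\,k})$, and so
\[
\sum_{k\ge0}v_kz^k=\prod_{i,j\ge0}(1+c_{ij}z),\qquad
c_{ij}=(1-p)(1-\bar q)p^i\bar q^{\,j}.
\]
Thus $v_k$ is the $k$th elementary symmetric function of positive numbers with
sum $1$, which gives $(k+1)v_{k+1}\le v_k$. By symmetry and continuity, this
inequality holds whenever $(1-p)(1-q)\le0$. Hence $v_{k+1}/v_k\to0$ there.
\end{proof}

In \cite[Theorem~3.6]{Kim} the value $r=(1-\bar p)(1-\bar q)$ is used for all
$p,q>0$. The discrepancy comes from \cite[Lemma~5.1]{Kim}, which asserts that
$v_k$ is unchanged when just one parameter is inverted. This fails for
$v_2=(1+pq)/((1+p)(1+q))$. For example, if $A$ is a row of two cells, $B$ is a
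single cell, $p=1/2$ and $q=2$, then the limit is $1/3$, whereas the formula in
\cite{Kim} gives $7/18$. The same change of $r$ is needed in
\cite[Lemma~2.4 and Theorem~2.6]{Kim}. The theorems on a single tableau or
involution are not affected.

\section{Further study}\label{sec:further}

Kim \cite[Section~6]{Kim} asks for negative or complex $q$ such that
$u_{k+1}/u_k\to1-\bar q$. If $0<|q|<1$, the coefficients of $K(z)$ are
absolutely summable and $K(1)\ne0$, so the argument for \eqref{eq:limit} still
gives $u_k/(1-q)^k\to K(1)$. By \eqref{eq:transpose}, the ratio limit therefore
holds whenever $|q|\ne0,1$, with $\bar q$ denoting whichever of $q$ and $1/q$
lies in the unit disk. This leaves the unit circle.

\begin{problem}
Describe the behavior of the quotient in Theorem~\ref{thm:main} when $|q|=1$ and
$q\ne1$.
\end{problem}

Kim also conjectures an analog of \eqref{eq:mmw} for $k$-tuples of SYTs of one
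shape. Lemma~\ref{lem:reflect} handles a partition with one or two neighbors,
corresponding to $k=1$ and $k=2$, and our method does not cover $k\ge3$.

\end{document}
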